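\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{op}[thm]{Question}
\newtheorem{asm}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\sigma}
\newcommand{\w}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\be}{\bar\eta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the Thermodynamic Limit of Non-Abelian Quantum Hall States on Cylinders of Arbitrary Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Moore--Read, Read--Rezayi and Gaffnian wave functions on a cylinder of any fixed radius converge to pure periodic states with exponentially decaying correlations. The limits are analytic in the radius, and different root patterns give different limits at every radius. The proof cuts occupation configurations at regeneration points. The generating function of the pieces is shown to be meromorphic in the whole plane, which forces their lengths to have exponential tails.
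\end{abstract}

\section{Introduction and Statement of Main Results}

We study the non-Abelian model wave functions of the fractional quantum Hall effect on a cylinder whose length tends to infinity at fixed radius. Let the magnetic length be $1$ and the radius $1/\gamma$, and put
\[
t:=e^{-\gamma^2}\in(0,1).
\]
Thin cylinders correspond to small $t$. A point with axial coordinate $\xi$ and angle $\phi$ is represented by $z=e^{\gamma\xi+i\phi}$. The lowest Landau level has an orthogonal basis of \emph{orbitals} $z^ye^{-\xi^2/2}$, $y\in\Z$, with norms proportional to $e^{\gamma^2y^2/2}$. Our wave functions have the form $P_n(z_1,\dots,z_N)\prod_je^{-\xi_j^2/2}$, where $N=kn$ and $P_n$ is one of the following polynomials. In both cases $M\ge0$ is an integer, and the particles are bosons for even $M$ and fermions for odd $M$.

\begin{defn}
Let $k\ge1$, let $r\ge2$ be even, and let $0\le s_1\le\dots\le s_k\le r-1$ be integers. Put $K_{pp'}=M+r\mathbf 1_{\{p=p'\}}$. The \textbf{clustered states} are given by
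\begin{equation}\label{clustered}
P_n=\sum_\chi\ \prod_j z_j^{s_{\chi(j)}}\prod_{i<j}(z_j-z_i)^{K_{\chi(i)\chi(j)}},
\end{equation}
where $\chi:\{1,\dots,N\}\to\{1,\dots,k\}$ runs over the colorings that use each color $n$ times.

Now let $k=2$, $r=3$, $s_1=0$ and $s_2\in\{0,1\}$. The \textbf{Gaffnian states} \cite{SRCB} are given by
\begin{equation}\label{gaffnian}
P_n=\prod_{i<j}(z_j-z_i)^M\sum\prod_l (v'_l)^{s_2}\prod_{l<m}(v_l-v_m)^2(v'_l-v'_m)^2(v_l-v'_m)(v'_l-v_m),
\end{equation}
where the sum is over all ways to split the variables into a set of $n$ ordered pairs $(v_l,v'_l)$.
\end{defn}

For $r=2$, \eqref{clustered} is the Read--Rezayi state \cite{RR} at filling $k/(kM+2)$, in the form found in \cite{CGT}. The case $k=r=2$ is the Moore--Read Pfaffian \cite{MR}, and $k=1$ is Laughlin's state. For general $r$ see \cite{RGJ}. The exponents $s_p$ put quasi-holes at the ends of the cylinder, and so select the topological sector.

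Let $q:=kM+r$, and call $\{qa,\dots,qa+q-1\}$ the \emph{cell} $a$. Define
\begin{equation}\label{root}
\la_{ka+p}:=qa+M(p-1)+s_p,\qquad a\in\Z,\ 1\le p\le k.
\end{equation}
The \emph{root pattern} is the $q$-periodic sequence $R_y:=\#\{j:\la_j=y\}$. It has $k$ particles in each cell.

A \emph{word of length $n$} is a list $\s=(\s_0,\dots,\s_{qn-1})\in\N_0^{qn}$ of occupation numbers for $n$ cells. We write $|\s\rangle$ for the corresponding normalized Fock vector, $\s\tau$ for concatenation, and $R$ also for the word $(R_0,\dots,R_{q-1})$. If $\s$ has $N=kn$ particles, at positions $m_1\le\dots\le m_N$, let
\begin{equation}\label{coef}
c(\s):=\Big(\prod_y\s_y!\Big)^{-1/2}\times\big(\text{coefficient of }z_1^{m_1}\cdots z_N^{m_N}\text{ in }P_n\big).
\end{equation}
Otherwise let $c(\s):=0$.

\begin{defn}
The \textbf{height function} of a word $\s$ of length $n$ is
\[
h_\s(x):=\sum_{0\le y<x}(x-y)(R_y-\s_y),\qquad -1\le x\le qn.
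\]
Its \textbf{area} is $H(\s):=\sum_xh_\s(x)$ and its \textbf{type} is $e(\s):=(h_\s(qn-1),h_\s(qn))$. The word is \textbf{closed} if $e(\s)=(0,0)$.
\end{defn}

A word is closed exactly when its particle number $\sum\s_y$ and its momentum $\sum y\s_y$ agree with those of the root pattern. Note that
\begin{equation}\label{laplace}
h_\s(x+1)-2h_\s(x)+h_\s(x-1)=R_x-\s_x,\qquad 0\le x<qn.
\end{equation}
We will show that the coefficients \eqref{coef} have the following four properties. No others are used in the analysis, so we state them as assumptions.

\begin{asm}[Squeezing]\label{A1}
If $c(\s)\ne0$, then $\s$ is closed and $h_\s\ge0$. Also $c(\emptyset)=1$ and $c(R)\ne0$.
\end{asm}
\begin{asm}[Product rule]\label{A2}
If $\s$ is closed, then $c(\s\tau)=c(\s)c(\tau)$ for all $\tau$.
\end{asm}
\begin{asm}[Finite rank]\label{A3}
For each $e\in\Z^2$, the matrix $(c(\s\tau))$, with rows indexed by all words $\s$ of type $e$ and columns by all words $\tau$, has finite rank.
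\end{asm}
\begin{asm}[Growth]\label{A4}
For each $\theta\in(0,1)$ there is a $C<\infty$ such that $|c(\s)|\le C^n\theta^{-H(\s)}$ for all $n$ and all words $\s$ of length $n$.
\end{asm}

For closed $\s$, summation by parts in \eqref{laplace} gives $\sum_yy^2(R_y-\s_y)=2H(\s)$. Our wave functions are therefore proportional to
\begin{equation}\label{vector}
\sum_{\s\text{ of length }n}c(\s)\,t^{H(\s)}\,|\s\rangle .
\end{equation}
This vector makes sense at $t=0$ too, where it is a multiple of $|R\cdots R\rangle$. For integers $\alpha<\beta$, place the vector \eqref{vector} with $n=\beta-\alpha$ in the cells $[\alpha,\beta)$, and let $\w_{\alpha,\beta}$ be the normalized state that it defines.

A \emph{local observable} is a bounded operator on $\bigotimes_{y\in V}\ell^2(\N_0)$, where $V$ is a finite set of orbitals. States on the infinite cylinder are states on the norm closure of the local observables. For fermions we use the Jordan--Wigner identification, under which every even operator supported in an interval is a local observable supported in that interval.

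Rigorous work on the limit of $\w_{\alpha,\beta}$ has centered on Laughlin's state. Jansen, Lieb and Seiler \cite{JLS} discovered that it has a renewal structure. For thin cylinders they proved convergence to a state of period $q$, exponential clustering, and analyticity in the radius. Jansen \cite{J} extended convergence, periodicity and clustering without a rate to all radii, by adapting the Coulomb gas methods of \cite{AJJ}. She asked whether the correlation length stays finite on thick cylinders, and whether there is a phase transition in the radius. Recently, Schraven and Warzel \cite{SW} constructed infinite matrix product representations for Laughlin's function times a monomial symmetric polynomial, and deduced exponential clustering on thin cylinders.

For $k\ge2$, $|P_n|^2$ is not the Boltzmann weight of a one-component plasma, and we know of no earlier proof that the limit exists on a cylinder of general radius. There are two well-known predictions. First, the degenerate ground states should be smoothly connected to their root patterns as the radius shrinks \cite{BKWHK,SL,ABKW}. This is the basis for the thin-torus description of non-Abelian phases. Second, the correlation length should be finite at every finite radius. Estienne, Regnault and Bernevig \cite{ERB} observed this numerically for the Moore--Read, $\Z_3$ Read--Rezayi and Gaffnian states, using truncations of the matrix product representations introduced in \cite{ZM}. We prove both predictions on the infinite cylinder.

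\begin{thm}\label{main}
Let $P_n$ be given by \eqref{clustered} or \eqref{gaffnian}. For every $t\in[0,1)$ there are a pure, $q$-periodic state $\w=\w^t$ and constants $C,\delta>0$ such that the following hold for every local observable $A$, supported in the cells $[a,b)$, and every integer $d\ge0$.
\begin{enumerate}
\item If $\alpha\le a-d$ and $\beta\ge b+d$, then $|\w_{\alpha,\beta}(A)-\w(A)|\le C\|A\|e^{-\delta d}$.
\item If $B$ is a local observable supported outside the cells $[a-d,b+d)$, then
\[
|\w(AB)-\w(A)\w(B)|\le C\|A\|\,\|B\|\,e^{-\delta d}.
\]
\item The function $t\mapsto\w^t(A)$ is real analytic on $[0,1)$, and $\w^0$ is the product state with occupation numbers $(R_y)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{sectors}
Take two of the states in Theorem \ref{main} with the same $k$ and $q$, and translate each by any number of orbitals. If the translated root patterns differ, then the laws of the occupation numbers in the two states are mutually singular. In particular, the following hold at every radius.
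\begin{enumerate}
\item If $s_1=\dots=s_k=0$, the smallest period of $\w$ is $q$.
\item For given $k$ and $M$, the Read--Rezayi states and their translates include $(k+1)(kM+2)/2$ different pure states.
\end{enumerate}
\end{thm}

The number in part 2 is the ground state degeneracy on the torus \cite{RR,ABKW}. It equals $6$ for the Pfaffian at filling $1/2$. Theorem \ref{main} is a consequence of the following general criterion.

\begin{thm}\label{criterion}
Let $q\ge2$, let $(R_y)$ be any $q$-periodic sequence in $\N_0$, and let $c$ be a complex function on words that satisfies Assumptions \ref{A1}--\ref{A4}. Then the conclusions of Theorem \ref{main} hold for the vectors \eqref{vector}.
\end{thm}

\noindent\textbf{Remarks:} \textbf{1.} The constants in Theorem \ref{main} depend on the radius, but not on the sizes of the supports of $A$ and $B$. The case $k=1$ is included, and answers the two questions from \cite{J} mentioned above for bounded lattice observables.\\
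\textbf{2.} Assumptions \ref{A1}--\ref{A3} are familiar in the physics literature. For squeezing and the product rule see \cite{BR,TERB}. Assumption \ref{A3} is a form of the observation of Li and Haldane \cite{LH} that the entanglement spectrum has a bounded number of levels with given charge and momentum. We prove all four assumptions directly.\\
\textbf{3.} The decomposition at regeneration points, and its use to describe the limit state, follow \cite{JLS}. The main new step is Proposition \ref{mero}, which replaces their thin-cylinder estimate. Its proof combines the Hankel matrix realization of a function on words \cite{F} with inducing on a finite set, as in the theory of recurrence for countable Markov shifts \cite{S}. Excursions from the finite set are controlled by comparison with a \emph{thicker} cylinder, so no small parameter is needed. Analyticity then comes from the implicit function theorem, applied to the generating function of one regeneration block. The same device is used for random walks in \cite[Section 2.1]{PZ}.

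\medskip
In Section \ref{regen} we prove that regeneration blocks have exponential tails. Section \ref{limit} constructs the limit state and proves its analyticity, and Section \ref{decay} proves clustering and purity. Section \ref{verify} checks the assumptions for \eqref{clustered} and \eqref{gaffnian}, and ends with the proofs of the three theorems. The Appendix contains the renewal theorem that we need.

\section{Regeneration Points and the Generating Function $F$}\label{regen}

Assumptions \ref{A1}--\ref{A4} are in force in Sections \ref{regen}--\ref{decay}. Positive constants $C$ and $\delta$ may depend on $c$ and $t$, and may change from line to line. Let
\[
w(\s)=w_t(\s):=|c(\s)|^2t^{2H(\s)},\qquad Z_n(t):=\sum_{\s\text{ of length }n}w_t(\s),
\]
with $w(\s)=0$ if $c(\s)=0$. If $\s$ has length $n$ and type $(e_1,e_2)$, and $\tau$ has length $n'$, then \eqref{laplace} gives
\begin{equation}\label{concat}
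h_{\s\tau}(qn+x)=h_\tau(x)+e_2+(e_2-e_1)x,\qquad -1\le x\le qn'.
\end{equation}
Hence $H(\s\tau)-H(\s)$ and $e(\s\tau)$ depend only on $e=e(\s)$ and $\tau$. We denote the latter by $e\cdot\tau$.

A \emph{regeneration point} of a closed word of length $n$ is an $i\in\{0,\dots,n\}$ such that the first $i$ cells form a closed word. By \eqref{concat}, it is equivalent that the last $n-i$ cells form a closed word. A non-empty closed word is \emph{irreducible} if its only regeneration points are $0$ and $n$. Let $f_n(t)$ be the total weight of the irreducible words of length $n$, and put
\[
U(\zeta,t):=\sum_{n\ge0}Z_n(t)\zeta^n,\qquad F(\zeta,t):=\sum_{n\ge1}f_n(t)\zeta^n .
\]
Every closed word factors uniquely into irreducible ones, and $w$ is multiplicative over the factors by Assumption \ref{A2} and \eqref{concat}. Thus, as formal power series,
\begin{equation}\label{renewal}
U=\frac1{1-F}.
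\end{equation}

\begin{lem}\label{apriori}
For each $t\in[0,1)$ there is a $C(t)<\infty$ such that $Z_n(t)\le C(t)^n$ for all $n$.
\end{lem}
\begin{proof}
By \eqref{laplace}, a word of length $n$ is determined by $h_\s(1),\dots,h_\s(qn)$. These are non-negative integers if $c(\s)\ne0$. Assumption \ref{A4} with $\theta\in(t,1)$ therefore gives $Z_n(t)\le C^{2n}(1-t^2/\theta^2)^{-qn}$.
\end{proof}

\begin{prop}\label{mero}
For each $t\in[0,1)$, the function $U(\cdot,t)$ has a meromorphic extension to $\C$.
\end{prop}
\begin{proof}
Since $U(\zeta,0)=(1-|c(R)|^2\zeta)^{-1}$, we may suppose $t>0$. For a word $\s$, let $w^\s$ be the function $\tau\mapsto w(\s\tau)$, and let
\[
V_e:=\operatorname{span}\{w^\s:e(\s)=e\}.
\]
By Assumption \ref{A3}, for $\s$ of type $e$, $c(\s\tau)$ is a finite sum of products of a function of $\s$ and a function of $\tau$. The same is then true of $|c(\s\tau)|^2$, and $t^{2H(\s\tau)}$ is a single such product. Hence $V_e$ is finite-dimensional. The shift $(S_\tau g)(\tau'):=g(\tau\tau')$ sends $w^\s$ to $w^{\s\tau}$, so it maps $V_e$ linearly into $V_{e\cdot\tau}$.

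Fix $L\in\N$ and let $\mathcal E:=\{0,\dots,L\}^2$. For $e,e'\in\mathcal E$, call a non-empty word $\tau$ an \emph{excursion from $e$ to $e'$} if $e\cdot\tau=e'$ and $e\cdot\tau'\notin\mathcal E$ for every non-empty proper prefix $\tau'$ of $\tau$. There are finitely many of each length $n$, because $e$, $e'$ and $n$ determine the particle number. Define an operator $Q_n$ on the finite-dimensional space $\bigoplus_{e\in\mathcal E}V_e$ by letting its block from $V_e$ to $V_{e'}$ be the sum of $S_\tau$ over these excursions. Put $Q(\zeta):=\sum_{n\ge1}Q_n\zeta^n$.

Cut a closed word after each prefix whose type lies in $\mathcal E$. This factors it uniquely into excursions, starting and ending at $(0,0)$. Therefore, as formal power series,
\begin{equation}\label{induced}
U(\zeta,t)=\varepsilon\big((1-Q(\zeta))^{-1}w^\emptyset\big),
\end{equation}
where $\varepsilon$ evaluates the $V_{(0,0)}$-component at the empty word.

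We now bound $Q_n$. Choose a basis $(w^{\s_i})$ of $V_e$. Choose also finitely many words $\tau_j$ such that the evaluations at the $\tau_j$ are coordinates on $V_{e'}$. The matrix entries of the block of $Q_n$ from $V_e$ to $V_{e'}$ are then
\[
\sum_\tau w_t(\s_i\tau\tau_j),
\]
where $\tau$ runs over the excursions of length $n$ from $e$ to $e'$. If a term is non-zero, the height function of $\s_i\tau\tau_j$ is non-negative. At each of the $n-1$ cell boundaries inside $\tau$ the type is outside $\mathcal E$, so one of the two heights that form it exceeds $L$. As $q\ge2$, these heights are at different positions. Hence $H(\s_i\tau\tau_j)\ge L(n-1)$.

Fix $t_0\in(t,1)$, and let $n_0$ be the length of $\s_i\tau_j$. By Lemma \ref{apriori},
\[
\sum_\tau w_t(\s_i\tau\tau_j)\le (t/t_0)^{2L(n-1)}Z_{n+n_0}(t_0)\le (t/t_0)^{2L(n-1)}C(t_0)^{n+n_0}.
\]
So $Q(\zeta)$ is analytic in the disc $|\zeta|<(t_0/t)^{2L}/C(t_0)$. Since $\det(1-Q(0))=1$, \eqref{induced} and Cramer's rule show that $U(\cdot,t)$ is meromorphic in this disc. The constant $C(t_0)$ does not depend on $L$, so these discs exhaust $\C$ as $L\to\infty$.
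\end{proof}

\begin{cor}\label{gap}
For each $t\in[0,1)$ there is a unique $\rho=\rho(t)>0$ with $F(\rho,t)=1$. There are $\zeta_1>\rho$ and $t_1>t$ such that $F(\zeta_1,t_1)<\infty$. The function $\rho(\cdot)$ is real analytic on $[0,1)$.
\end{cor}
\begin{proof}
The series $F(\cdot,t)$ has non-negative coefficients, and $f_1(t)\ge|c(R)|^2>0$. By Lemma \ref{apriori} its radius of convergence $\zeta_*$ is positive. By \eqref{renewal} and Proposition \ref{mero} it has the meromorphic extension $1-1/U$. If $\zeta_*<\infty$, then $\zeta_*$ is a singular point by Pringsheim's theorem, and so it is a pole. Whether or not $\zeta_*$ is finite, it follows that $F(\zeta,t)\uparrow\infty$ as $\zeta\uparrow\zeta_*$. This gives a unique root $\rho$, and $\rho<\zeta_*$.

Fix $\zeta'\in(\rho,\zeta_*)$ and $t_0\in(t,1)$. By Lemma \ref{apriori}, $F(\zeta_0,t_0)<\infty$ for some $\zeta_0>0$. Now $F$ is a power series in $(\zeta,t)$ with non-negative coefficients. By H\"older's inequality it is finite at
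\[
(\zeta_1,t_1)=\big((\zeta')^{1-\epsilon}\zeta_0^\epsilon,\ t^{1-\epsilon}t_0^\epsilon\big),\qquad 0<\epsilon<1.
\]
If $t>0$ and $\epsilon$ is small, then $\zeta_1>\rho$ and $t_1>t$. For $t=0$, note that an irreducible word of length $n$ with $c(\s)\ne0$ has $H(\s)\ge n-1$. Thus $f_n(t_1)\le(t_1/t_0)^{2(n-1)}C(t_0)^n$ for $t_1\le t_0$, and $F(\zeta',t_1)<\infty$ for small $t_1>0$.

It follows that $F$ is jointly analytic near $(\rho(t),t)$. Since $\partial_\zeta F>0$ at this point, the implicit function theorem gives the last claim.
\end{proof}

By Corollary \ref{gap}, $p_n:=f_n\rho^n$ is a probability distribution with
\begin{equation}\label{tail}
p_1>0,\qquad p_n\le Ce^{-\delta n}.
\end{equation}
Let $\mu:=\rho\,\partial_\zeta F(\rho,t)$ be its mean. By \eqref{renewal}, $u_n:=Z_n\rho^n$ is its renewal sequence. Lemma \ref{kendall} gives
\begin{equation}\label{un}
0<\inf_nu_n\le\sup_nu_n\le1,\qquad |u_n-\mu^{-1}|\le Ce^{-\delta n}.
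\end{equation}

\section{The Thermodynamic Limit}\label{limit}

Let $\Psi_{\alpha,\beta}$ be $\rho^{(\beta-\alpha)/2}$ times the vector \eqref{vector}, placed in the cells $[\alpha,\beta)$, and let $\Psi_{\alpha,\alpha}:=1$. Then $\|\Psi_{\alpha,\beta}\|^2=u_{\beta-\alpha}$. Heights and regeneration points are translated along with the words.

By the \emph{part} of a vector with a given property, we mean its projection onto the span of the words with that property. The part of $\Psi_{\alpha,\beta}$ with a regeneration point at $i$ is
\begin{equation}\label{split}
\Psi_{\alpha,i}\otimes\Psi_{i,\beta}.
\end{equation}

\begin{lem}\label{nogap}
Let $I\subset[\alpha,\beta]$ consist of $g$ consecutive integers. The part of $\Psi_{\alpha,\beta}$ with no regeneration point in $I$ has norm at most $Ce^{-\delta g}$.
\end{lem}
\begin{proof}
For such a word, $I$ lies strictly between two successive regeneration points $i$ and $i+l$. Here $l>g$, and for each $l$ there are at most $l$ choices of $i$. The squared norm for given $i$ and $l$ is $u_{i-\alpha}p_lu_{\beta-i-l}\le p_l$. Now sum, using \eqref{tail}.
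\end{proof}

Fix $a<b$. For $i\le a$ and $j\ge b$, let $\Phi_{ij}$ be the part of $\Psi_{i,j}$ with no regeneration point in $(i,a]\cup[b,j)$.

\begin{prop}\label{conv}
For $A$ supported in the cells $[a,b)$, let
\begin{equation}\label{omega}
\w(A):=\frac1\mu\sum_{i\le a,\ j\ge b}\ip{\Phi_{ij}}{A\Phi_{ij}}.
\end{equation}
If $\alpha\le a-d$ and $\beta\ge b+d$, then $|\w_{\alpha,\beta}(A)-\w(A)|\le C\|A\|e^{-\delta d}$. The constants do not depend on $a$ and $b$.
\end{prop}
\begin{proof}
Sort the words in $\Psi_{\alpha,\beta}$ by the last regeneration point $i\le a$ and the first regeneration point $j\ge b$. By \eqref{split},
\[
\Psi_{\alpha,\beta}=\sum_{i,j}\Psi_{\alpha,i}\otimes\Phi_{ij}\otimes\Psi_{j,\beta}.
\]
For a closed word, $i$ is determined by the cells $[\alpha,a)$ and $j$ by the cells $[b,\beta)$. Since $A$ does not act on these cells, it has no matrix elements between different terms. Thus
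\begin{equation}\label{finitevol}
\w_{\alpha,\beta}(A)=\sum_{\alpha\le i\le a,\ b\le j\le\beta}\frac{u_{i-\alpha}u_{\beta-j}}{u_{\beta-\alpha}}\ip{\Phi_{ij}}{A\Phi_{ij}}.
\end{equation}
A word in $\Phi_{ij}$ either is irreducible, or has a first and a last regeneration point in $(a,b)$. Hence
\[
\|\Phi_{ij}\|^2=p_{j-i}+\sum_{a<i'\le j'<b}p_{i'-i}\,u_{j'-i'}\,p_{j-j'}\le Ce^{-\delta(a-i)-\delta(j-b)}.
\]
By \eqref{un}, the fraction in \eqref{finitevol} is bounded. So the terms with $a-i>d/2$ or $j-b>d/2$ contribute at most $C\|A\|e^{-\delta d/2}$ to each of \eqref{omega} and \eqref{finitevol}. In the remaining terms the fraction equals $\mu^{-1}+O(e^{-\delta d/2})$.
\end{proof}

Being a limit of the $\w_{\alpha,\beta}$, $\w$ is a well-defined state, and it is invariant under translation by one cell. At $t=0$ it is the root product state.

Taking $A$ diagonal in \eqref{omega} identifies the law of the occupation numbers under $\w$. One samples the stationary renewal process on $\Z$ with step distribution $(p_n)$. Each interval of length $n$ between renewals is then filled independently with an irreducible word $\s$, chosen with probability $w(\s)/f_n$.

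\begin{prop}\label{analytic}
For every local observable $A$, the function $t\mapsto\w^t(A)$ is real analytic on $[0,1)$.
\end{prop}
\begin{proof}
Let $W_{ij}$ be the set of words on the cells $[i,j)$ with $c(\s)\ne0$ and no regeneration point in $(i,a]\cup[b,j)$. For complex $\zeta$ and $t$, put
\[
G(\zeta,t):=\sum_{i\le a,\ j\ge b}\zeta^{j-i}\sum_{\s,\s'\in W_{ij}}\overline{c(\s')}\,c(\s)\,t^{H(\s)+H(\s')}\langle\s'|A|\s\rangle .
\]
Each $(i,j)$ term is a polynomial, and \eqref{omega} reads
\[
\w^t(A)=\frac{G(\rho(t),t)}{\rho(t)\,\partial_\zeta F(\rho(t),t)}.
\]
Given a point of $[0,1)$, take $(\zeta_1,t_1)$ from Corollary \ref{gap}. Decrease $\zeta_1$ slightly so that $\partial_\zeta F(\zeta_1,t_1)<\infty$. For $|\zeta|\le\zeta_1$ and $|t|\le t_1$, the $(i,j)$ term has modulus at most
\[
\|A\|\,\zeta_1^{j-i}\sum_{\s\in W_{ij}}w_{t_1}(\s).
\]
A word in $W_{ij}$ has at most $b-a$ irreducible factors, and $a-i$ is less than the length of the first. So the sum of these bounds is at most
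\[
\|A\|\sum_{l=1}^{b-a}\zeta_1\,\partial_\zeta F(\zeta_1,t_1)\,F(\zeta_1,t_1)^{l-1}<\infty.
\]
Thus $G$ is analytic in the open polydisc. The claim follows from the analyticity of $\rho$.
\end{proof}

\section{Decay of Correlations}\label{decay}

A product $AB$ of distant observables can move particles and momentum from one support to the other, and this changes the regeneration points in between. We use the positivity of the height function to show that such matrix elements vanish unless one of the two words has a long stretch without regeneration.

\begin{prop}\label{cluster}
Let $\alpha\le a-d$ and $\beta\ge b+d$. Let $A$ be supported in the cells $[a,b)$, and $B$ in the cells $[\alpha,a-d)\cup[b+d,\beta)$. Then
\[
|\w_{\alpha,\beta}(AB)-\w(A)\,\w_{\alpha,\beta}(B)|\le C\|A\|\,\|B\|\,e^{-\delta d}.
\]
\end{prop}
\begin{proof}
We may assume $d\ge4$. After subtracting a constant from $A$ and rescaling, we may also assume $\w(A)=0$ and $\|A\|,\|B\|\le1$.

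Let $I_1$ and $I_2$ be the first and the last $\lfloor d/2\rfloor$ integers of $[a-d,a]$. Define $I_3$ and $I_4$ in the same way from $[b,b+d]$. Call a word \emph{good} if it has a non-zero coefficient in $\Psi_{\alpha,\beta}$ and a regeneration point in each of $I_1,\dots,I_4$. Let $\Theta$ be the good part of $\Psi_{\alpha,\beta}$. By Lemma \ref{nogap} and \eqref{un}, it suffices to prove $|\ip\Theta{AB\Theta}|\le Ce^{-\delta d}$.

Suppose that $\s$ and $\s'$ are good and $\langle\s'|AB|\s\rangle\ne0$. Then they agree on the cells $[a-d,a)$. By \eqref{laplace}, $h_\s-h_{\s'}$ coincides with an affine function on $[q(a-d)-1,qa]$. Both height functions are non-negative. So this affine function is at most $0$ at $qi$ if $i$ is a regeneration point of $\s$, and at least $0$ at $qi$ if $i$ is a regeneration point of $\s'$. It therefore has a real zero in the convex hull of $qI_1$, and another in the convex hull of $qI_2$. These hulls are disjoint, so the function vanishes identically. Hence $\s$ and $\s'$ have the same regeneration points in $[a-d,a]$. The same argument applies to $[b,b+d]$.

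Let $\Theta_{ij}$ be the part of $\Theta$ whose first regeneration point in $I_1$ is $i$ and whose last one in $I_4$ is $j$. We have shown that
\[
\ip\Theta{AB\Theta}=\sum_{i\in I_1,\ j\in I_4}\ip{\Theta_{ij}}{AB\Theta_{ij}}.
\]
By \eqref{split}, $\Theta_{ij}=\Theta_i^-\otimes\Psi'_{ij}\otimes\Theta_j^+$, where
\begin{itemize}
\item $\Theta_i^-$ is the part of $\Psi_{\alpha,i}$ with no regeneration point in $[a-d,i)$,
\item $\Psi'_{ij}$ is the part of $\Psi_{i,j}$ with regeneration points in both $I_2$ and $I_3$,
\item $\Theta_j^+$ is the part of $\Psi_{j,\beta}$ with no regeneration point in $(j,b+d]$.
\end{itemize}
The operator $A$ acts on the middle factor and $B$ on the outer two. Since $a-i\ge d/2$, $j-b\ge d/2$ and $\w(A)=0$, Lemma \ref{nogap} and Proposition \ref{conv} give $|\ip{\Psi'_{ij}}{A\Psi'_{ij}}|\le Ce^{-\delta d}$. Consequently
\[
|\ip\Theta{AB\Theta}|\le Ce^{-\delta d}\sum_{i,j}\|\Theta_i^-\|^2\|\Theta_j^+\|^2 .
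\]
The vectors $\Theta_i^-\otimes\Psi_{i,j}\otimes\Theta_j^+$ are mutually orthogonal parts of $\Psi_{\alpha,\beta}$. So the last sum is at most $1/\inf_nu_n$.
\end{proof}

\begin{cor}\label{pure}
The state $\w$ is pure.
\end{cor}
\begin{proof}
Let $\varphi$ be a positive functional with $\varphi\le\w$. We must show that $\varphi=\varphi(1)\w$. Let $A$ be supported in the cells $[a,b)$, and let $J=[a-d,b+d)$.

By Proposition \ref{conv}, the density matrices $D_{\alpha,\beta}$ of $\w_{\alpha,\beta}$ on the cells $J$ converge in trace norm to a density matrix $D$, which represents $\w$ on $J$. Hence $D_{\alpha,\beta}^{1/2}\to D^{1/2}$ in Hilbert--Schmidt norm. Since $\varphi\le\w$, the restriction of $\varphi$ to $J$ has density $D^{1/2}TD^{1/2}$ for some $0\le T\le1$.

The Schmidt decomposition of $\Psi_{\alpha,\beta}$ provides an operator $0\le B\le1$ on the cells $[\alpha,\beta)\setminus J$ such that
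\[
\w_{\alpha,\beta}(XB)=\operatorname{Tr}\big(D_{\alpha,\beta}^{1/2}TD_{\alpha,\beta}^{1/2}X\big)\qquad\text{for all $X$ supported in $J$.}
\]
Indeed, one takes for $B$ the transpose of $T$ with respect to the Schmidt vectors. Apply Proposition \ref{cluster} to $A$ and $B$, and let $\alpha\to-\infty$ and $\beta\to\infty$. This gives $|\varphi(A)-\w(A)\varphi(1)|\le C\|A\|e^{-\delta d}$. Finally let $d\to\infty$.
\end{proof}

\section{Verification of the Assumptions}\label{verify}

Both \eqref{clustered} and \eqref{gaffnian} can be written as
\[
P_n=\sum_\pi T_\pi,\qquad T_\pi=\pm\prod_jz_j^{s_{\chi(j)}}\prod_{i<j}(z_j-z_i)^{\kappa_{ij}},\qquad 0\le\kappa_{ij}\le q.
\]
In the clustered case, $\pi$ is the coloring $\chi$, the sign is $+$, and $\kappa_{ij}=K_{\chi(i)\chi(j)}$.

In the Gaffnian case, give the $v_l$ color $1$ and the $v'_l$ color $2$. Then $\pi$ consists of the coloring $\chi$ and a perfect matching between the two color classes. Put $K_{11}=K_{22}=M+2$ and $K_{12}=K_{21}=M+1$. Then $\kappa_{ij}=K_{\chi(i)\chi(j)}-1$ if $i$ and $j$ are matched, and $\kappa_{ij}=K_{\chi(i)\chi(j)}$ otherwise. In both cases each row of $K$ sums to $q$.

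For a set $I$ of particles and for $J\ge0$, let
\[
D_\pi(I):=\sum_{j\in I}s_{\chi(j)}+\sum_{i,j\in I,\ i<j}\kappa_{ij},\qquad \Lambda_J:=\la_1+\dots+\la_J .
\]

\begin{lem}\label{degree}
Let $n_1\in\N_0$, and suppose that $I$ contains $n_1+\eta_p$ particles of color $p$. Put $\be:=\sum_p\eta_p$. In the Gaffnian case, let $b$ be the number of particles in $I$ that are matched outside $I$. Then
\begin{equation}\label{D}
D_\pi(I)=\Lambda_{kn_1}+qn_1\be+E,
\end{equation}
where, in the clustered and Gaffnian cases respectively,
\begin{align*}
E=E(\eta)&=\tfrac M2\be(\be-1)+\sum_p\big(\tfrac r2\eta_p(\eta_p-1)+s_p\eta_p\big),\\
E=E(\eta,b)&=\tfrac M2\be(\be-1)+\tfrac34\be(\be-2)+\tfrac14(\eta_1-\eta_2)^2+s_2\eta_2+\tfrac b2 .
\end{align*}
Moreover:
\begin{itemize}
\item[(i)] Every sublevel set of $E$ is finite.
\item[(ii)] If $\be=0$, then $E\ge0$, with equality exactly when $\eta=0$ (and $b=0$). In the Gaffnian case, $\be=0$ implies $E\ge b/2$.
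\item[(iii)] $D_\pi(I)\ge\Lambda_{|I|}$, with equality if $I=\{1,\dots,N\}$.
\end{itemize}
\end{lem}
\begin{proof}
Write $J=|I|$ and $\nu_p=n_1+\eta_p$. In the two cases, $D_\pi(I)-M\binom J2$ equals
\[
\sum_p\sum_{i=0}^{\nu_p-1}(ri+s_p)\qquad\text{and}\qquad \nu_1(\nu_1-1)+\nu_2(\nu_2-1)+\nu_1\nu_2-\frac{J-b}2+s_2\nu_2 .
\]
By \eqref{root}, $\Lambda_J-M\binom J2$ is the sum of the $J$ smallest of the numbers $ri+s_p$, where $i\ge0$ and $1\le p\le k$. Expanding in $\eta$ gives \eqref{D}. Part (i) holds because the quadratic part of $E$ is positive definite in $\eta$, and $b\ge0$.

In the clustered case, each term of the sum over $p$ in $E$ is non-negative, and it is positive if $\eta_p<0$ because $s_p<r$. This gives (ii). The inequality in (iii) follows from the above description of $\Lambda_J$.

In the Gaffnian case, let $\Delta=\eta_1-\eta_2$, and note that $b\ge|\Delta|$. If $\be=0$, then $E=\eta_1^2-s_2\eta_1+b/2\ge b/2$, which gives (ii). If $\be=1$, then $\Delta$ is odd and
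\[
E=\tfrac14(\Delta^2-1)+\tfrac12(b-1)-\tfrac12s_2(\Delta-1)\ge0 .
\]
Since $\Lambda_{2n_1+1}=\Lambda_{2n_1}+qn_1$, the inequality in (iii) follows on taking $n_1=\lfloor J/2\rfloor$.

In both cases, the equality in (iii) is \eqref{D} with $n_1=n$, $\eta=0$ and $b=0$.
\end{proof}

\subsection{Squeezing and Growth}

\begin{lem}\label{squeeze}
All exponents in $P_n$ lie in $[0,qn)$, and Assumption \ref{A1} holds.
\end{lem}
\begin{proof}
Every monomial of $T_\pi$ has degree at least $D_\pi(I)$ in the variables indexed by $I$. Let $m_1\le\dots\le m_N$ be the exponents of a monomial of $P_n$, and put $S_J:=m_1+\dots+m_J$. By Lemma \ref{degree}(iii),
\begin{equation}\label{dominance}
S_J\ge\Lambda_J\quad\text{for all }J,\qquad S_N=\Lambda_N.
\end{equation}
In particular $m_N\le\la_N<qn$, and the corresponding word $\s$ is closed. For $0\le x\le qn$,
\[
h_\s(x)=\sum_{j=1}^N(x-\la_j)_+-\sum_{j=1}^N(x-m_j)_+=\max_{0\le J\le N}(xJ-\Lambda_J)-\max_{0\le J\le N}(xJ-S_J)\ge0 .
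\]
Finally, $P_0=1$, and $P_1$ is $\prod_{i<j}(z_j-z_i)^M$ times the sum of $\prod_jz_j^{s_{\chi(j)}}$ over all permutations $\chi$. In the lexicographic order with $z_k>\dots>z_1$, its leading monomial is $\prod_jz_j^{\la_j}$. So $c(R)\neq0$.
\end{proof}

\begin{lem}\label{growth}
Assumption \ref{A4} holds.
\end{lem}
\begin{proof}
Fix $\theta\in(0,1)$, and consider the torus $|z_j|=\theta^{-\la_j}$, $1\le j\le N$. On it, $|z_j-z_i|\le|z_j|(1+\theta^{\la_j-\la_i})$ for $i<j$. Also $\sum_{j>i}\theta^{\la_j-\la_i}\le k/(1-\theta^q)$ for each $i$. Hence
\[
|T_\pi|\le C^n\theta^{-\sum_j\la_jd_j},\qquad d_j:=s_{\chi(j)}+\sum_{i<j}\kappa_{ij}.
\]
Since $d_1+\dots+d_J=D_\pi(\{1,\dots,J\})$, summation by parts gives $\sum_j\la_jd_j=\sum_j\la_j^2-W(\pi)$, where
\[
W(\pi):=\sum_{J=1}^{N-1}(\la_{J+1}-\la_J)\big(D_\pi(\{1,\dots,J\})-\Lambda_J\big).
\]
Every term of $W(\pi)$ is non-negative.

We claim that $\sum_\pi\theta^{W(\pi)}\le C^n$. In the clustered case this is clear, as there are at most $k^N$ colorings. In the Gaffnian case, keep only the terms with $J$ even. For these, $\la_{J+1}-\la_J\ge2$, so Lemma \ref{degree}(ii) shows that the term is at least the number of matched pairs $i\le J<j$. Therefore
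\[
W(\pi)\ge\sum_{\{i,j\}\text{ matched}}\big|\lceil i/2\rceil-\lceil j/2\rceil\big| .
\]
Summing freely over the partner of each particle of color $1$, and then over the colorings, bounds $\sum_\pi\theta^{W(\pi)}$ by $4^n(4/(1-\theta))^n$. This proves the claim.

Let $c(\s)\ne0$. Cauchy's estimate on the torus now gives
\[
|c(\s)|\le C^n\theta^{-\sum_j\la_j(\la_j-m_j)}.
\]
By \eqref{dominance}, $\sum_jm_j(\la_j-m_j)=\sum_{J<N}(m_{J+1}-m_J)(S_J-\Lambda_J)\ge0$. Hence
\[
\sum_j\la_j(\la_j-m_j)\le\sum_j(\la_j^2-m_j^2)=2H(\s).
\]
So $|c(\s)|\le C^n(\theta^2)^{-H(\s)}$, and $\theta^2\in(0,1)$ is arbitrary.
\end{proof}

\subsection{Factorization - Clustered Case}

\begin{lem}\label{factor1}
Assumptions \ref{A2} and \ref{A3} hold for \eqref{clustered}.
\end{lem}
\begin{proof}
Let $\s$ have length $n_1$ and type $(e_1,e_2)$. By the definition of $h_\s$, its particle number $J$ and its momentum are
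\begin{equation}\label{momentum}
J=kn_1+e_1-e_2,\qquad \sum_yy\s_y=\Lambda_{kn_1}+qn_1(e_1-e_2)+e_2 .
\end{equation}
Let $\tau$ have length $n_2$. We may suppose that $\tau$ has $kn_2-(e_1-e_2)$ particles, since otherwise its column in the matrix of Assumption \ref{A3} is zero. Split the variables of $P_{n_1+n_2}$ into $z'=(z_1,\dots,z_J)$ and $z''=(z_{J+1},\dots,z_N)$.

Consider a coloring that gives color $p$ to $n_1+\eta_p$ of the variables $z'$, so that $\be=e_1-e_2$. As a formal power series in $z'$, the product of the factors that involve both groups is
\begin{equation}\label{cross}
\prod_{i\le J<j}(z_j-z_i)^{K_{\chi(i)\chi(j)}}=\prod_{j>J}z_j^{\,qn_1+(K\eta)_{\chi(j)}}\ \exp\Big(-\sum_{l\ge1}\sum_{p=1}^k\frac{X_{lp}Y_{lp}}l\Big),
\end{equation}
where
\[
X_{lp}:=\sum_{i\le J,\ \chi(i)=p}z_i^l,\qquad Y_{lp}:=\sum_{j>J}K_{p\chi(j)}z_j^{-l}.
\]
Expand the exponential into monomials $\prod(X_{lp}Y_{lp})^{g_{lp}}$. Such a monomial has degree $\|g\|:=\sum l\,g_{lp}$ in $z'$. For fixed $\eta$, the two groups of variables are colored independently. Summing over their colorings gives
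\begin{equation}\label{expansion}
P_{n_1+n_2}(z',z'')=\prod_{j>J}z_j^{qn_1}\ \sum_{\eta,\,g}\mathsf A^{n_1}_{\eta,g}(z')\,\mathsf B^{n_2}_{\eta,g}(z'').
\end{equation}
Here $\mathsf B^{n_2}_{\eta,g}$ is a Laurent polynomial that does not depend on $n_1$. The polynomial $\mathsf A^{n_1}_{\eta,g}$ does not depend on $n_2$. By \eqref{D}, it is homogeneous of degree $\Lambda_{kn_1}+qn_1\be+E(\eta)+\|g\|$.

Now take the coefficient of the monomial belonging to $\s\tau$. The prefactor in \eqref{expansion} accounts for the shift of $\tau$ by $n_1$ cells, and the factorials in \eqref{coef} split between $\s$ and $\tau$. So each $(\eta,g)$ contributes a function of $\s$ times a function of $\tau$. By \eqref{momentum}, the contribution vanishes unless
\[
\be=e_1-e_2,\qquad E(\eta)+\|g\|=e_2 .
\]
These conditions involve neither $n_1$ nor $n_2$, and by Lemma \ref{degree}(i) they have finitely many solutions. This proves Assumption \ref{A3}.

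If $\s$ is closed, Lemma \ref{degree}(ii) leaves only $\eta=0$ and $g=0$. Since $\mathsf A^{n_1}_{0,0}=P_{n_1}$ and $\mathsf B^{n_2}_{0,0}=P_{n_2}$, Assumption \ref{A2} follows.
\end{proof}

\subsection{Factorization - Gaffnian Case}

\begin{lem}\label{factor2}
Assumptions \ref{A2} and \ref{A3} hold for \eqref{gaffnian}.
\end{lem}
\begin{proof}
We keep the notation of the previous proof, and account for the signs and for the matched pairs that cross the cut. With $n=n_1+n_2$, a term of \eqref{gaffnian} equals
\[
(-1)^{\binom n2}\prod_{i<j}(z_j-z_i)^M\prod_l(v'_l)^{s_2}\prod_{l<m}(v_l-v_m)^2(v'_l-v'_m)^2\ \frac{\prod_{l,m}(v_l-v'_m)}{\prod_l(v_l-v'_l)} .
\]
Let $O_p$ be the set of particles of color $p$ in $z'$ that are matched into $z''$, and let $O'_p$ be the set of their partners. Put $b_p=|O_p|$. The product of the factors that involve both groups is \eqref{cross} multiplied by
\[
(-1)^{(n_1+\eta_1)(n_2-\eta_2)+b_1}\prod_{i\le J<j,\ \{i,j\}\text{ matched}}(z_j-z_i)^{-1}.
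\]
Since $\binom n2=\binom{n_1}2+\binom{n_2}2+n_1n_2$, the overall sign is
\[
(-1)^{\binom{n_1}2+n_1\eta_2}\cdot(-1)^{\binom{n_2}2+n_2\eta_1+\eta_1\eta_2+b_1}.
\]
The first factor does not depend on $n_2$, and the second does not depend on $n_1$.

Fix the colors, the sets $O_p$ and $O'_p$, and the pairs that do not cross the cut. It remains to sum over the bijections $\psi:O_p\to O'_p$. Expanding geometric series gives
\[
\sum_\psi\prod_{i\in O_p}(z_{\psi(i)}-z_i)^{-1}=\sum_{L_p}\mathsf m_{L_p}(z_{O_p})\,\widetilde{\mathsf m}_{L_p}(z_{O'_p}).
\]
Here $L_p=(l_1\le\dots\le l_{b_p})$ runs over the non-decreasing tuples in $\N_0^{b_p}$. The function $\mathsf m_{L_p}$ is the monomial symmetric polynomial, of degree $\|L_p\|:=\sum l_i$. The function $\widetilde{\mathsf m}_{L_p}$ is the sum of $\prod_iz_{j_i}^{-l_i-1}$ over all orderings $(j_1,\dots,j_{b_p})$ of $O'_p$.

For fixed $\eta$, $b_1$ and $b_2$, the remaining choices in the two groups are independent. We therefore obtain \eqref{expansion} with $(\eta,g)$ replaced by $(\eta,g,L_1,L_2)$. The terms that contribute to type $(e_1,e_2)$ satisfy
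\[
\be=e_1-e_2,\qquad E(\eta,b_1+b_2)+\|g\|+\|L_1\|+\|L_2\|=e_2.
\]
By Lemma \ref{degree}(i) there are finitely many. For type $(0,0)$, Lemma \ref{degree}(ii) forces $\eta=0$, $b_1=b_2=0$ and $g=0$. The corresponding term is $P_{n_1}(z')P_{n_2}(z'')$.
\end{proof}

We can now assemble the proofs of the main results.

\begin{proof}[\textbf{Proof of Theorems \ref{main} and \ref{criterion}}]
Under Assumptions \ref{A1}--\ref{A4}, Proposition \ref{conv} gives the periodic state $\w$ and part 1, and Corollary \ref{pure} gives purity. Part 2 follows from Proposition \ref{cluster} on letting $\alpha\to-\infty$ and $\beta\to\infty$. Part 3 follows from Proposition \ref{analytic} and the form of \eqref{vector} at $t=0$. This proves Theorem \ref{criterion}. By Lemmas \ref{squeeze}--\ref{factor2} it applies to \eqref{clustered} and \eqref{gaffnian}, which proves Theorem \ref{main}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sectors}}]
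Let $R$ and $R'$ be the two translated root patterns. Let $\Omega_R$ be the set of $\s\in\N_0^\Z$ for which there is a function $h:\Z\to\N_0$ with the following two properties:
\begin{itemize}
\item $h(x+1)-2h(x)+h(x-1)=R_x-\s_x$ for all $x$;
\item $h$ vanishes on blocks of $q$ consecutive orbitals arbitrarily far to the right.
\end{itemize}
This set is measurable, since $h$ is determined by $\s$, $h(0)$ and $h(1)$. It has probability one in the state with root pattern $R$. Indeed, by the description following Proposition \ref{conv}, we may concatenate the height functions of the irreducible blocks. The one-cell root word has height zero, and it occurs infinitely often as a block.

Suppose that $\s\in\Omega_R\cap\Omega_{R'}$, with functions $h$ and $h'$, and put $g=h-h'$. The second difference of $g$ is $R-R'$, which is $q$-periodic and sums to zero over a period. Hence $g(x+q)-g(x)$ is constant. Arbitrarily far to the right there are $q$ consecutive orbitals on which $g\le0$, and others on which $g\ge0$. So the constant is zero and $g$ is periodic. The same two inequalities then give $g\equiv0$, and thus $R=R'$. This proves mutual singularity.

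If all $s_p=0$, the gaps $\la_{j+1}-\la_j$ in one period are $M,\dots,M,M+r$. So the root pattern has smallest period $q$, and part 1 follows.

For part 2, let $r=2$ and write the gaps as $M+g_j$. Then $(g_j)$ is $k$-periodic and non-negative, and $g_1+\dots+g_k=2$. Conversely, every pattern with such gaps is a translate of \eqref{root} for some $s\in\{0,1\}^k$: start the period just after a gap with $g_j>0$.

It remains to count these patterns. Up to shifts of the index $j$ by multiples of $k$, a sequence $(\la_j)$ of this kind is specified by $\la_1\bmod q$ and $(g_1,\dots,g_k)$. This gives $q\binom{k+1}2$ classes. Each pattern accounts for exactly $k$ of them, because $\la_{j+i}=\la_j+lq$ for all $j$ forces $i=kl$. Hence there are $q(k+1)/2$ patterns.
\end{proof}

\section{Concluding Remarks and Open Problems}

\begin{enumerate}
\item Our proof gives no control of $\delta$ as the radius tends to infinity. The numerical results of \cite{ERB} indicate that, in this limit, the correlation length stays bounded for the Moore--Read state but diverges in the quasi-hole sector of the Gaffnian. Since Assumptions \ref{A1}--\ref{A4} hold for both, a uniform bound should require some further input.

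\begin{op}
Is the correlation length of the Read--Rezayi states, measured in magnetic lengths, bounded uniformly in the radius when $M\in\{0,1\}$?
\end{op}

\item The results concern the wave functions. We make no claim about a spectral gap for their parent Hamiltonians.

\item The Read--Rezayi and Gaffnian states belong to the larger family of Jack polynomial states, for which squeezing and a product rule are known \cite{BR,TERB}. Our proof of Assumption \ref{A4} uses explicit formulas that we do not have for the whole family.

\begin{op}
Do Assumptions \ref{A3} and \ref{A4} hold for all Jack polynomial states?
\end{op}
\end{enumerate}

\appendix
\section{A Renewal Theorem with Exponential Rate}

The following classical fact is included for completeness.

\begin{lem}\label{kendall}
Let $(p_n)_{n\ge1}$ be a probability distribution with mean $\mu$ that satisfies \eqref{tail}. Put $\hat p(\zeta)=\sum p_n\zeta^n$, and define $u_n$ by $\sum u_n\zeta^n=(1-\hat p(\zeta))^{-1}$. Then \eqref{un} holds.
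\end{lem}
\begin{proof}
The function $\hat p$ is analytic in a disc of radius greater than $1$. If $|\zeta|\le1$ and $\zeta\ne1$, then $\operatorname{Re}\hat p(\zeta)\le p_1\operatorname{Re}\zeta+1-p_1<1$. Also $\hat p(1)=1$ and $\hat p'(1)=\mu>0$. Hence
\[
\frac1{1-\hat p(\zeta)}-\frac1{\mu(1-\zeta)}
\]
is analytic in a disc of radius greater than $1$. Its coefficients $u_n-\mu^{-1}$ therefore decay exponentially. Since $u_n$ is the probability of a renewal at $n$, we have $p_1^n\le u_n\le1$. Together with $u_n\to\mu^{-1}$, this gives $\inf_nu_n>0$.
\end{proof}

\end{document}
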